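# Superatomic Boolean algebras: a short proof of the rigidity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that if $\theta$ is regular and uncountable and every automorphism of a superatomic Boolean algebra $B$ moves fewer than $\theta$ atoms, then $|B|\le\beth_3(2^{<\theta})$. We give a short self-contained proof. It uses no $\Delta$-systems, no stationary sets and no counting of ultrafilters.

## Annotated content

**§1 Large superatomic Boolean algebras move many atoms**

[We bound the size of a set of atoms which the algebra cannot split, and derive Shelah's theorem by applying this bound twice.]

**§2 Weaker assumptions**

[The argument also covers atomic algebras whose quotient by the ideal of small elements is superatomic, or just atomic.]

## §0 Introduction

An infinite superatomic Boolean algebra is never rigid, since any two atoms can be interchanged, but it may have few automorphisms. Rubin obtained such algebras from diamond principles. Shelah constructed them in ZFC, answering questions of Monk [M]; see [Sh:641, §§1, 2]. In [Sh:704, Theorem 1.1] Shelah showed that a bound on the number of atoms moved by automorphisms gives a bound on the size of the algebra. We reprove this theorem in full. The constructions in [Sh:704, §§2, 3], which concern the optimality of the bound, are not treated here.

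Let $I$ be the ideal of elements with fewer than $\theta$ atoms below them. The proof in [Sh:704], the only earlier one we know, makes three estimates: the size of an element which is an atom modulo $I$, the number of atoms of $B/I$, and the number of atoms of $B$. Each has its own $\Delta$-system argument, ending in an automorphism. The first also uses a club and a stationary set. The third classifies the atoms by the ultrafilters of an auxiliary subalgebra.

Two observations shorten this.

1. To get an automorphism from an isomorphism $f:a\to a'$ of suitable sets of atoms, we need no control over $a\cap a'$: we exchange $a\setminus a'$ with its image. So isomorphic sets are almost equal, and it suffices to count isomorphism types. This removes all three $\Delta$-system arguments.
2. The first estimate holds for any set of atoms that $B$ does not split modulo $I$, whether or not the set belongs to $B$. In this form it implies the third, because an algebra with too many atoms has a very large set of this kind. This removes the auxiliary subalgebra and its ultrafilters.

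From [Sh:704] we take the ideal $I$, the order of the estimates, the idea of exchanging isomorphic sets, and the autonomous sets together with their construction ($\otimes_4$ there, $(*)_2$(ii) below). Discarding the small side of each of few partitions, as in $(*)_5$, is a standard device from Cantor–Bendixson analysis and the counting of types. No result of [Sh:704] is assumed.

### Notation

**0.1 Definition.** 1) A Boolean algebra is *superatomic* if all its homomorphic images are atomic [D]. This is equivalent to the definition by the Cantor–Bendixson ideals used in [Sh:704]; see [K, §17].

2) $\beth_0(\kappa)=\kappa$ and $\beth_{n+1}(\kappa)=2^{\beth_n(\kappa)}$. We write $[X]^{<\theta}$ for the family of subsets of $X$ of size $<\theta$, $f[r]$ for the image of $r$ under $f$, and $\triangle$ for symmetric difference.

**0.2 Definition.** Let $R$ be a ring of subsets of $X$, that is, a nonempty family closed under finite unions and differences. Let $a,a'\subseteq X$.

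1) $a$ is *$R$-autonomous* if $a\cap r\in R$ for every $r\in R$.

2) A bijection $f:a\to a'$ is an *$R$-isomorphism* if $r\in R\Leftrightarrow f[r]\in R$ for every $r\subseteq a$.

3) For a bijection $f:a\to a'$, let $\pi_f$ be the involution of $X$ which exchanges $p$ with $f(p)$ for each $p\in a\setminus a'$ and fixes all other points. It is well defined because $f[a\setminus a']\subseteq a'$ is disjoint from $a\setminus a'$.

## §1 Large superatomic Boolean algebras move many atoms

**1.1 Theorem** (Shelah). *Assume*

*(a) $\theta$ is a regular uncountable cardinal;*

*(b) $B$ is a superatomic Boolean algebra, and each automorphism of $B$ moves fewer than $\theta$ atoms.*

*Then $|B|\le\beth_3(2^{<\theta})$. In particular, $|B|\le\beth_4(\sigma)$ when $\theta=\sigma^+$.*

**Proof.** As $B$ is atomic, we regard it as an algebra of subsets of a set $X$ which contains all singletons. An involution of $X$ that maps members of $B$ to members of $B$ induces an automorphism, so by (b) it moves fewer than $\theta$ points. Put
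$$I=B\cap[X]^{<\theta},\qquad \kappa=2^{<\theta},\qquad \lambda=\beth_3(\kappa).$$
Since $\theta$ is regular, each $\nu\in\{\kappa,2^\kappa,\lambda\}$ satisfies $\nu^{<\theta}=\nu\ge\theta$.

We begin with two elementary facts.

> $(*)_1$ If $R$ is a ring of subsets of $X$ and $f:a\to a'$ is an $R$-isomorphism between $R$-autonomous sets, then $\pi_f[r]\in R$ for every $r\in R$.

*Proof of $(*)_1$.* Let $e$ be the set of $p\in a\setminus a'$ such that exactly one of $p,f(p)$ lies in $r$. Then
$$e=\big((r\cap a)\,\triangle\, f^{-1}[r\cap a']\big)\setminus a'\in R,$$
and so $\pi_f[r]=r\,\triangle\,(e\cup f[e])\in R$.

> $(*)_2$ If $\nu^{<\theta}=\nu\ge\theta$, then:
>
> (i) the subsets of $X$ of size $\le\nu$ have at most $2^\nu$ types under $I$-isomorphism;
>
> (ii) every $s\subseteq X$ of size $\le\nu$ is included in an $I$-autonomous set of size $\le\nu$.

*Proof of $(*)_2$.* (i) A type is determined by a cardinal $\nu'\le\nu$ and a subset of $[\nu']^{<\theta}$.

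(ii) For each set $u$ which is included in a member of $I$, choose such a member $h(u)$. Starting from $s$, repeat $\theta$ times the operation of adding the points of $h(u)$ for all such subsets $u$ of the current set, taking unions at limits. The resulting set $a$ has size $\le\nu$. For $r\in I$, the set $u=r\cap a$ is included in some stage before $\theta$, by regularity. Hence $u\subseteq h(u)\subseteq a$, and $r\cap a=r\cap h(u)\in I$.

Call $W\subseteq X$ *unsplit* if, for every $b\in B$, at least one of $W\cap b$ and $W\setminus b$ belongs to $I$. We do not require $W\in B$. The main point is:

> $(*)_3$ Every unsplit set $W$ has size at most $2^\kappa$.

*Proof of $(*)_3$.* We may assume $|W|\ge\theta$. For $r\in I$ we then have $W\setminus r\notin I$, so $W\cap r\in I$. Thus $W$ is $I$-autonomous. Let $\mathcal A$ be the family of $I$-autonomous subsets of $W$ of size $\le\kappa$.

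Suppose $f:a\to a'$ is an $I$-isomorphism between members of $\mathcal A$. Given $b\in B$, choose $r\in I$ equal to $W\cap b$ or to $W\setminus b$. Then $b\triangle r$ is $b\setminus W$ or $b\cup W$. Both sets are invariant under $\pi_f$, which moves only points of $W$. Hence, by $(*)_1$,
$$\pi_f[b]=(b\triangle r)\,\triangle\,\pi_f[r]\in B .$$
So $\pi_f$ induces an automorphism of $B$, and therefore $|a\setminus a'|<\theta$.

Choose one member of $\mathcal A$ of each type, and let $Z$ be their union. By $(*)_2$(i), $|Z|\le2^\kappa$. By the previous paragraph, $|a\setminus Z|<\theta$ for every $a\in\mathcal A$. But every subset of $W$ of size $\theta$ is included in a member of $\mathcal A$: apply $(*)_2$(ii) and intersect with $W$. So $|W\setminus Z|<\theta$, and $|W|\le2^\kappa$.

> $(*)_4$ $|B/I|\le\lambda$.

*Proof of $(*)_4$.* If $x/I$ is an atom of $B/I$, then $x$ is unsplit, so $|x|\le2^\kappa$. By $(*)_2$(i), such sets $x$ have at most $2^{2^\kappa}$ types.

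Suppose $f:x\to y$ is an $I$-isomorphism between two of them. A set $u\subseteq x$ belongs to $B$ exactly when $u\in I$ or $x\setminus u\in I$, and likewise for $y$. So $f$ is a $B$-isomorphism. By $(*)_1$ with $R=B$, the involution $\pi_f$ induces an automorphism of $B$. Hence $x\setminus y\in I$, and the atoms $x/I$ and $y/I$ are equal.

Thus $B/I$ has at most $2^{2^\kappa}$ atoms. As it is atomic, it has at most $\lambda$ elements.

> $(*)_5$ $|X|\le\lambda$.

*Proof of $(*)_5$.* Otherwise $J=\{b\in B:|b|\le\lambda\}$ is a proper ideal, so there is $x\in B$ such that $x/J$ is an atom of $B/J$. Let $C\subseteq B$ be a set of representatives for $B/I$; by $(*)_4$, $|C|\le\lambda$. For each $c\in C$, one of $x\cap c$ and $x\setminus c$ has size $\le\lambda$. By $(*)_2$(ii), all these small pieces are included in a single $I$-autonomous set $Z$ of size $\le\lambda$.

Put $W=x\setminus Z$. Then $|W|>\lambda$, and each $c\in C$ either includes $W$ or is disjoint from it. Write any $b\in B$ as $c\triangle r$ with $c\in C$ and $r\in I$. One of $W\cap b$ and $W\setminus b$ equals
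$$W\cap r=(x\cap r)\setminus(Z\cap r)\in I .$$
So $W$ is unsplit and $|W|>\lambda\ge 2^\kappa$, contradicting $(*)_3$.

Finally, $(*)_4$ and $(*)_5$ give $|B|=|B/I|\cdot|I|\le\lambda\cdot\lambda^{<\theta}=\lambda$. If $\theta=\sigma^+$, then $\kappa=2^\sigma$ and $\lambda=\beth_4(\sigma)$. $\square_{1.1}$

## §2 Weaker assumptions

Superatomicity was used only to know that $B$ and $B/I$ are atomic and that $B/J$ has an atom. For atomic algebras we therefore also obtain the two extensions indicated in [Sh:704, Discussion 1.2], the first with a somewhat more precise bound. They are not needed for 1.1.

**2.1 Claim.** *Assume $\theta$ is regular and uncountable, $B$ is an atomic Boolean algebra, and each automorphism of $B$ moves fewer than $\theta$ atoms. Let $X,I,\kappa$ be as in §1.*

*1) If $B/I$ is superatomic, then $|B|\le(2^\kappa+|B/I|)^{<\theta}\le\beth_3(\kappa)$.*

*2) If $B/I$ is atomic, then $|B|\le\beth_4(\kappa)$.*

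**Proof.** In both cases the proofs of $(*)_1$–$(*)_4$ apply unchanged, so $|B/I|\le\beth_3(\kappa)$.

1) Use $\lambda=(2^\kappa+|B/I|)^{<\theta}$ in $(*)_5$ and in the final computation. By regularity, $\lambda^{<\theta}=\lambda$. Since $I\subseteq J$, the algebra $B/J$ is a quotient of $B/I$, so it has an atom when $J$ is proper.

2) Let $\mu=\beth_4(\kappa)$ and let $C$ be a set of representatives for $B/I$. As in Shelah's proof, attach to each $p\in X$ its pattern $\{c\in C:p\in c\}$. There are at most $\mu$ patterns. So the $I$-autonomous sets of size $\le\kappa$ have at most $2^\kappa\cdot\mu^\kappa=\mu$ types under pattern-preserving $I$-isomorphisms.

For such an isomorphism $f:a\to a'$, the involution $\pi_f$ leaves every $c\in C$ invariant and, by $(*)_1$, preserves $I$. Hence it preserves $B$, and $|a\setminus a'|<\theta$. As in $(*)_3$, the union of one set of each type omits fewer than $\theta$ points of $X$. Thus $|X|\le\mu$ and $|B|\le|C|\cdot\mu^{<\theta}=\mu$. $\square_{2.1}$
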